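\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conclusion}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{discussion}[theorem]{Discussion}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{context}[theorem]{Context}

\newcommand{\cf}{\operatorname{cf}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\bfK}{\mathbf K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\ga}{\mathfrak a}

\begin{document}

\title{Indecomposability and categoricity in accessible categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove in ZFC that a large accessible category need not have objects of all large sizes, and that the eventual categoricity conjecture is false for accessible categories. It fails even with amalgamation, joint embedding and objects of all large sizes. This answers questions of Beke and Rosick\'y.

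The examples are classes of indecomposable structures. Under the singular cardinal hypothesis, the missing sizes, or the categoricity cardinals, can be eventually exactly those whose cofinality lies in any given non-empty set of regular cardinals. We also show that the statement ``large presentability ranks are successors'' is equivalent to a statement of cardinal arithmetic, and is independent of ZFC relative to large cardinals.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

\subsection{Background and aims}\

Accessible categories (\cite{MP}, \cite{AR}) include elementary classes, abstract elementary classes (a.e.c.), classes of complete metric structures and classes of $\aleph_1$-saturated models. Their objects come with no preferred underlying set, but they have a \emph{size}, defined from directed colimits; see \ref{d1}. For a large model in an a.e.c.\ the size is the cardinality. For a large Hilbert space it is the dimension.

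The following questions go back to Beke--Rosick\'y \cite{BR}. They were taken up by Lieberman--Rosick\'y--Vasey \cite{LRV1}, \cite{LRV2}; see also the survey \cite{Va}.

\begin{problem}\label{p1}
Let $\cA$ be a large accessible category.

1) Is $\cA$ LS-accessible, that is, does it have an object of every large enough size?

2) Does Shelah's eventual categoricity conjecture hold for $\cA$? That is, is $\cA$ either categorical in every large enough size, or categorical in no large enough size?

3) Is every large enough presentability rank in $\cA$ a successor cardinal?
\end{problem}

The earlier answers are positive and need extra hypotheses. Part (1) holds for locally presentable categories \cite{BR}, for categories with directed colimits whose morphisms are monomorphisms \cite{LR}, and for $\mu$-a.e.c.\ admitting intersections \cite{LRV1}. The best general result is in \cite{LRV2}: under the singular cardinal hypothesis (SCH), there are objects in all sizes of high enough cofinality. Part (3) holds when there are directed colimits \cite{BR}, and it holds under SCH \cite{LRV2}.

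Concerning (2), it is noted in \cite{BR} that a counterexample to (1) would give one, by taking the coproduct with $\Set$. If models are counted by cardinality instead of size, the conjecture fails for $\mu$-a.e.c., see \cite{LRV1}. Hilbert spaces are an example, but they are categorical in every large size. For categories with directed colimits a positive answer under SCH has been announced by Esp\'indola \cite{Es}. To the best of our knowledge all three parts have remained open in general.

We prove the following. All morphisms in our examples are monomorphisms.
\begin{enumerate}
\item[(A)] The answer to \ref{p1}(1) is no. For any non-empty set $\Theta$ of regular cardinals, some large accessible category misses every large size with cofinality in $\Theta$. Under SCH it misses no other large size (\ref{t1}), so every set of cofinalities left undecided by \cite{LRV2} can be the set of exceptions. The $\aleph_1$-saturated random graphs are also a counterexample (\ref{c8}).
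\item[(B)] The answer to \ref{p1}(2) is no. It remains no for LS-accessible categories with amalgamation and joint embedding (\ref{t2}). It also remains no if only successor cardinals are considered (\ref{t3}).
\item[(C)] A positive answer to \ref{p1}(3) for all $\cA$ is equivalent to a weak form of SCH (\ref{t4}). It is independent of ZFC, relative to large cardinals (\ref{c9}).
\end{enumerate}

The method comes from Shelah's work \cite{Sh1175} on universal locally finite groups. A structure is $\theta$-indecomposable if it is not the union of a $\theta$-chain of proper substructures. Shelah first enlarges a group to an indecomposable one, using \cite{Sh1181}. He then exploits the fact that a group whose cardinality has cofinality $\theta$ is the union of a $\theta$-chain of smaller groups. We use this idea, though no theorem from those papers.

Presentability is itself a kind of indecomposability, so we control the cofinalities in which an object decomposes at both ends. In \S1 we find an accessible class all of whose members are $\theta$-indecomposable for $\theta\in\Theta$. This excludes cardinalities of cofinality $\theta$, but it does not yet exclude sizes. In \S2 we make each member $M$ decomposable in every large regular $\theta\le\|M\|$, keeping the isomorphism classes. This forces size to equal cardinality. We deduce (A) and (B) in \S3, and (C) in \S4.

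\subsection{Definitions}\

\begin{notation}
1) $\theta$ and $\kappa$ denote infinite regular cardinals. For an infinite cardinal $\rho$ let $\kappa_\rho=(2^\rho)^+$.

2) $\|M\|$ is the cardinality of the structure $M$, and ${}^\rho M$ is the set of sequences of length $\rho$ from $M$.

3) We use SCH only through the following consequence, \cite[Theorem 5.22]{Je}: if $\lambda>2^\rho$, then $\lambda^\rho=\lambda$ when $\cf(\lambda)>\rho$, and $\lambda^\rho=\lambda^+$ otherwise.
\end{notation}

\begin{definition}\label{d1}
Let $\cA$ be a category.

1) An object $A$ is \emph{$\theta$-presentable} when $\operatorname{Hom}(A,-)$ preserves $\theta$-directed colimits. This property passes to larger $\theta$. If all morphisms are monomorphisms, it says just that every morphism from $A$ to the colimit of a $\theta$-directed diagram factors through a member of the diagram.

2) $\cA$ is \emph{$\kappa$-accessible} when it has $\kappa$-directed colimits, and there is a set of $\kappa$-presentable objects such that every object is a $\kappa$-directed colimit of objects from this set. It is \emph{accessible} when this holds for some $\kappa$. It is \emph{large} when it has a proper class of pairwise non-isomorphic objects.

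3) The \emph{presentability rank} $r(A)$ is the least $\theta$ such that $A$ is $\theta$-presentable. If $r(A)=\lambda^+$, then $A$ has \emph{size} $\lambda$.

4) $\cA$ is \emph{categorical in $\lambda$} when it has exactly one object of size $\lambda$ up to isomorphism.

5) $\cA$ has \emph{amalgamation} when any two morphisms with the same domain can be completed to a commutative square. It has \emph{joint embedding} when any two objects have morphisms into a common one.
\end{definition}

In \cite{LRV1} an object of limit rank $\lambda$ is also given size $\lambda$. In the examples of \S3 all large ranks are successors, so this makes no difference there.

\begin{definition}\label{d2}
We call $\bfK$ a \emph{$\rho$-class} when, for some vocabulary $\tau$ with at most $\rho$ symbols, each having at most $\rho$ places:
\begin{enumerate}
\item[(a)] $\bfK$ is a class of $\tau$-structures closed under isomorphism;
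\item[(b)] the union of a family of members of $\bfK$ which is $\kappa_\rho$-directed under the substructure relation belongs to $\bfK$;
\item[(c)] if $X\subseteq M\in\bfK$ and $|X|\le2^\rho$, then $X\subseteq N$ for some substructure $N\in\bfK$ of $M$ with $\|N\|\le2^\rho$.
\end{enumerate}
We regard $\bfK$ as a category whose morphisms are the embeddings.
\end{definition}

The next claim is standard, compare \cite{BGLRV}.

\begin{claim}\label{c0}
Let $\bfK$ be a $\rho$-class and $\kappa=\kappa_\rho$.

1) $\bfK$ is $\kappa$-accessible. Its $\kappa$-directed colimits are the usual direct limits. They are preserved by the universe functor and by $M\mapsto{}^\rho M$.

2) If $\theta\ge\kappa$ and $\|M\|<\theta$, then $M$ is $\theta$-presentable.

3) If $M$ is $\kappa$-presentable, then $\|M\|^\rho<\kappa$.
\end{claim}

\begin{proof}
For $\theta\ge\kappa$, any fewer than $\theta$ elements of a $\theta$-directed union lie in one member. Hence the direct limit of a $\kappa$-directed system of embeddings is a $\tau$-structure. It belongs to $\bfK$ by \ref{d2}(a),(b), and it is the colimit. The same observation gives the preservation statement and part (2).

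By \ref{d2}(c), each $M\in\bfK$ is the $\kappa$-directed union of its substructures in $\bfK$ of cardinality $\le2^\rho$. There is only a set of such structures up to isomorphism, so $\bfK$ is $\kappa$-accessible. If $M$ is $\kappa$-presentable, its identity factors through one of these substructures. So $\|M\|^\rho\le(2^\rho)^\rho<\kappa$.
\end{proof}

\section{Indecomposable structures}

Indecomposability speaks about all chains of substructures, and it is usually lost on passing to small substructures. To get an accessible class we need a local reason for it. We ask that every set of cardinality $\theta$ have a large part generated by a single element.

\begin{context}\label{x1}
$\Theta$ is a non-empty set of regular cardinals, $\rho=\sup\Theta$ and $\kappa=\kappa_\rho$. The vocabulary $\tau$ consists of unary function symbols $F_i$ for $i<\rho$. For an element $y$ of a $\tau$-structure $M$ let $s_M(y)=\{F_i^M(y):i<\rho\}$.
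\end{context}

\begin{definition}\label{d3}
1) (As in \cite[\S1]{Sh1175}.) $M$ is \emph{$\theta$-indecomposable} when it is not the union of an increasing sequence $\langle M_\alpha:\alpha<\theta\rangle$ of proper substructures.

2) $\bfK_\Theta$ is the class of $\tau$-structures $M$ such that for every $\theta\in\Theta$ and every $Y\subseteq M$ of cardinality $\theta$, some $y\in M$ satisfies $|Y\cap s_M(y)|=\theta$. We call $y$ a \emph{witness} for $Y$.

3) $M$ is \emph{trivial} when every $F_i^M$ is the identity. $\bfK_\Theta^+$ consists of the members of $\bfK_\Theta$ and the trivial structures.

4) A cardinal $\lambda\ge\kappa$ is \emph{$\Theta$-good} when at least one of the following holds:
\begin{enumerate}
\item[(a)] $\lambda^\rho=\lambda$;
\item[(b)] $\cf(\lambda)\notin\Theta$, and $\nu^\rho<\lambda$ for all $\nu<\lambda$.
\end{enumerate}
\end{definition}

\begin{claim}\label{c1}
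Let $M\in\bfK_\Theta$.

1) $M$ is $\theta$-indecomposable for every $\theta\in\Theta$.

2) If $\|M\|>\rho$, then $\cf(\|M\|)\notin\Theta$.
\end{claim}

\begin{proof}
1) Suppose that $M$ is the increasing union of proper substructures $M_\alpha$, $\alpha<\theta$. Choose $x_\alpha\in M\setminus M_\alpha$ and let $Y=\{x_\alpha:\alpha<\theta\}$. If $x_\alpha\in M_\beta$ then $\alpha<\beta$. So each element is listed fewer than $\theta$ times, and $|Y|=\theta$. For the same reason $|Y\cap M_\beta|<\theta$ for every $\beta<\theta$. A witness $y$ for $Y$ lies in some $M_\beta$. Then $s_M(y)\subseteq M_\beta$, a contradiction.

2) Let $\lambda=\|M\|$ and $\theta=\cf(\lambda)$. Write $M$ as an increasing union of $\theta$ sets of cardinality $<\lambda$. As $\rho<\lambda$, the substructures they generate also have cardinality $<\lambda$. By part (1), $\theta\notin\Theta$.
\end{proof}

Next we show that the indecomposable structures are dense. This is the analogue of the result of \cite{Sh1181} for groups. It is much easier here, since the functions $F_i$ satisfy no laws.

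\begin{claim}\label{c2}
1) If $\lambda$ is $\Theta$-good, then every $\tau$-structure $M$ with $\|M\|\le\lambda$ has a non-trivial extension $N\in\bfK_\Theta$ with $\|N\|=\lambda$.

2) Under SCH, every $\lambda\ge\kappa$ with $\cf(\lambda)\notin\Theta$ is $\Theta$-good.
\end{claim}

\begin{proof}
1) First note:
\begin{enumerate}
\item[$(*)$] there is a family $\cP$ of $\lambda$ non-empty subsets of $\lambda$, each of cardinality $\le\rho$, such that for $\theta\in\Theta$ every $Y\subseteq\lambda$ of cardinality $\theta$ includes a member of $\cP$ of cardinality $\theta$.
\end{enumerate}
[If $\lambda^\rho=\lambda$, take all non-empty subsets of cardinality $\le\rho$. In case \ref{d3}(4)(b) take the bounded ones; there are $\lambda$ of them. Let $|Y|=\theta\in\Theta$. If $\theta<\cf(\lambda)$, then $Y$ is bounded. If $\theta>\cf(\lambda)$, then $Y$ is a union of $\cf(\lambda)$ bounded sets, and one of them has cardinality $\theta$ by regularity.]

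Let the universe of $N$ be $M\cup Z$, where $Z$ is disjoint from $M$ and $|Z|=\lambda$. Copy $\cP$ to this universe by a bijection, and list it as $\langle P_z:z\in Z\rangle$. Keep the functions of $M$, and define $F_i^N$ on $Z$ so that $s_N(z)=P_z$. By $(*)$, $N\in\bfK_\Theta$. Some $P_z$ is infinite, so $N$ is not trivial.

2) If $\cf(\lambda)>\rho$, then $\lambda^\rho=\lambda$. Otherwise $\lambda$ is a limit cardinal, and for $\nu<\lambda$ we have $\nu^\rho\le\max(2^\rho,\nu^+)<\lambda$.
\end{proof}

\begin{claim}\label{c3}
$\bfK_\Theta$ and $\bfK_\Theta^+$ are $\rho$-classes with amalgamation, joint embedding and arbitrarily large members.
\end{claim}

\begin{proof}
Clause \ref{d2}(a) is clear. For (b), a subset of cardinality $\le\rho$ of a $\kappa$-directed union lies in one member. So $\bfK_\Theta$ is closed under such unions. In a $\kappa$-directed family from $\bfK_\Theta^+$, either the members of $\bfK_\Theta$ or the trivial structures are cofinal. So $\bfK^+_\Theta$ is closed as well.

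For (c), let $X\subseteq M$ and $|X|\le2^\rho$. If $M$ is trivial, $X$ is itself a trivial substructure. If $M\in\bfK_\Theta$, close $X$ in $\rho^+$ steps under the functions $F_i^M$ and under a choice of witnesses. The result is in $\bfK_\Theta$. Its cardinality is at most $2^\rho$, since $(2^\rho)^\rho=2^\rho$.

To amalgamate $M_1,M_2$ over $M_0$ we may assume $M_1\cap M_2=M_0$. The functions are unary, so $M_1\cup M_2$ is a $\tau$-structure. By \ref{c2}(1) it extends to a member of $\bfK_\Theta$ of cardinality $\nu^\rho$, for any large enough $\nu$. The same argument, applied to a disjoint union, gives joint embedding and arbitrarily large members.
\end{proof}

\section{Size and cardinality}

Why is \ref{c1} not enough? A structure may be determined by a small part of itself, as a Hilbert space is by a basis. Then its size can be less than its cardinality. To prevent this we give every element its own way of growing.

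Imagine a copy of the negative integers attached to each element $x$. A morphism maps this copy onto an initial segment of the copy attached to the image of $x$, leaving $n(x)$ new points on top. The copies are all alike, so no new isomorphism types appear. In an $\aleph_1$-directed system each copy eventually stops growing. But different copies may stop at different times, and a long chain can use them one after another.

The definition below records only the numbers $n(x)$. The equivalence relations in it are needed only in \S4.

\begin{definition}\label{d4}
A \emph{frame} $\ga=(\cA,\kappa,U,E)$ consists of:
\begin{enumerate}
\item[(a)] an uncountable regular $\kappa$, and a $\kappa$-accessible category $\cA$ all of whose morphisms are monomorphisms;
\item[(b)] a functor $U:\cA\to\Set$ which preserves $\kappa$-directed colimits, sends morphisms to injections, and satisfies $|UA|<\kappa$ for $\kappa$-presentable $A$;
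\item[(c)] an equivalence relation $E_A$ on $UA$ for each object $A$, such that every $Uf$ preserves and reflects these relations.
\end{enumerate}
We write $f(x)$ for $(Uf)(x)$, and $n\circ f$ for $n\circ Uf$.
\end{definition}

\begin{definition}\label{d5}
Let $\ga$ be a frame.

1) A \emph{label} on $A$ is a function $n:UA\to\omega$ whose support $\{x:n(x)\ne0\}$ meets only finitely many $E_A$-classes.

2) The category $\cA^\ga$ has the same objects as $\cA$. A morphism from $A$ to $B$ is a pair $(f,n)$, where $f:A\to B$ is in $\cA$ and $n$ is a label on $A$. Composition is given by
\[
(g,m)\circ(f,n)=(g\circ f,\ n+m\circ f).
\]
\end{definition}

By \ref{d4}(c), $n+m\circ f$ is a label. Composition is associative, and the identities are the pairs $(\id,0)$.

\begin{theorem}\label{t0}
Let $\ga=(\cA,\kappa,U,E)$ be a frame.

1) All morphisms of $\cA^\ga$ are monomorphisms. Two objects are isomorphic in $\cA^\ga$ iff they are isomorphic in $\cA$.

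2) For regular $\theta\ge\kappa$ and an object $B$, the following are equivalent:
\begin{enumerate}
\item[(A)] $B$ is $\theta$-presentable in $\cA^\ga$;
\item[(B)] $B$ is $\theta$-presentable in $\cA$, and every $E_B$-class has cardinality $<\theta$.
\end{enumerate}

3) $\cA^\ga$ is $\kappa$-accessible.

4) If $\cA$ has amalgamation, or joint embedding, then so does $\cA^\ga$.
\end{theorem}

\begin{proof}
1) If $(g,m)\circ(f,n)=(g,m)\circ(f',n')$, then $f=f'$ because $g$ is a monomorphism, and hence $n=n'$. Labels are non-negative, so the isomorphisms of $\cA^\ga$ are exactly the pairs $(f,0)$ with $f$ an isomorphism.

2) We first compute colimits. Let $I$ be $\theta$-directed, and let
\[
(f_{ij},n_{ij}):A_i\to A_j\qquad(i\le j\text{ in }I)
\]
be a diagram in $\cA^\ga$. Thus
\[
n_{ik}=n_{ij}+n_{jk}\circ f_{ij}\qquad(i\le j\le k).\tag{$\dagger$}
\]
Let $f_i:A_i\to A$ be a colimit in $\cA$ of the maps $f_{ij}$.

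\begin{enumerate}
\item[$(*)_1$] For $x\in UA_i$, the function $j\mapsto n_{ij}(x)$ on $\{j:j\ge i\}$ is non-decreasing and eventually constant. Call its final value $n_i(x)$.
\end{enumerate}
[It is non-decreasing by $(\dagger)$. It is bounded because every countable subset of $I$ has an upper bound.]

\begin{enumerate}
\item[$(*)_2$] Each $n_i$ is a label, and $n_i=n_{ij}+n_j\circ f_{ij}$ for $i\le j$.
\end{enumerate}
[For the equation take $k$ large in $(\dagger)$. Suppose $n_i(x_\ell)>0$ for pairwise inequivalent $x_\ell$, $\ell<\omega$. Then a single $j$ has $n_{ij}(x_\ell)>0$ for all $\ell$. This is impossible, as $n_{ij}$ is a label.]

\begin{enumerate}
\item[$(*)_3$] If $Z\subseteq UA_i$ and $n_i$ is non-zero at fewer than $\theta$ points of $Z$, then $n_j\circ f_{ij}$ vanishes on $Z$ for some $j\ge i$.
\end{enumerate}
[By $(*)_1$ and $\theta$-directedness, $n_{ij}$ agrees with $n_i$ on $Z$ for some $j$. Apply $(*)_2$.]

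\begin{enumerate}
\item[$(*)_4$] The morphisms $(f_i,n_i):A_i\to A$ form a colimit in $\cA^\ga$.
\end{enumerate}
[They form a cocone by $(*)_2$. Let $(g_i,m_i):A_i\to C$ be any cocone, so $m_i=n_{ij}+m_j\circ f_{ij}$. There is a unique $g:A\to C$ with $g\circ f_i=g_i$ for all $i$. The functions $d_i=m_i-n_i$ satisfy $d_i=d_j\circ f_{ij}$. Since $U$ preserves the colimit, there is a unique $m:UA\to\mathbb Z$ with $m_i=n_i+m\circ f_i$ for all $i$. It remains to see that $m$ is a label.

By $(*)_3$, every $y\in UA$ has the form $f_j(x)$ with $n_j(x)=0$. Hence $m(y)=m_j(x)\ge0$. Suppose $m(y_\ell)>0$ for pairwise inequivalent $y_\ell$, $\ell<\omega$. For a single $i$ we can write $y_\ell=f_i(x_\ell)$ for all $\ell$. The $x_\ell$ are pairwise inequivalent and $m_i(x_\ell)\ge m(y_\ell)>0$. This is impossible, as $m_i$ is a label.]

In particular, a $\theta$-directed colimit in $\cA$ becomes a colimit in $\cA^\ga$ when all its morphisms are given the label $0$.

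\smallskip
\underline{(B) $\Rightarrow$ (A)}: Let $(g,m):B\to A$, where $A$ is the colimit above. As $B$ is $\theta$-presentable in $\cA$, we have $g=f_i\circ h$ for some $i$ and $h:B\to A_i$. The support of the label $n_i\circ h$ is covered by finitely many $E_B$-classes, so it has cardinality $<\theta$. By $(*)_3$, applied to the range of $Uh$, there is $j\ge i$ with $n_j\circ f_{ij}\circ h=0$. Then
\[
(g,m)=(f_j,n_j)\circ(f_{ij}\circ h,\ m).
\]

\underline{(A) $\Rightarrow$ (B)}: Using diagrams with label $0$, we see that $B$ is $\theta$-presentable in $\cA$. Suppose that some $E_B$-class contains distinct elements $x_\gamma$, $\gamma<\theta$. For $\alpha\le\beta\le\theta$ let $e_{\alpha\beta}$ be the characteristic function of $\{x_\gamma:\alpha\le\gamma<\beta\}$. It is a label on $B$. The morphisms
\[
(\id_B,e_{\alpha\beta}):B\to B\qquad(\alpha\le\beta<\theta)
\]
form a chain of length $\theta$. By $(*)_4$ its colimit is $B$, with the morphisms $(\id_B,e_{\alpha\theta})$. By (A), for some $\alpha$ and $(h,n)$ we have
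\[
(\id_B,0)=(\id_B,e_{\alpha\theta})\circ(h,n).
\]
Then $h=\id_B$ and $n+e_{\alpha\theta}=0$, which is false at $x_\alpha$.

3) By $(*)_4$, $\cA^\ga$ has $\kappa$-directed colimits. By part (2) and \ref{d4}(b), the $\kappa$-presentable objects of $\cA$ are $\kappa$-presentable in $\cA^\ga$. Every object is a $\kappa$-directed colimit of them, with label $0$.

4) Joint embedding is clear. Let $(f_\ell,n_\ell):A\to B_\ell$ for $\ell=1,2$. Choose $g_\ell:B_\ell\to C$ in $\cA$ with $g_1\circ f_1=g_2\circ f_2$. Define $m_\ell$ on $UB_\ell$ by $m_\ell(f_\ell(x))=n_{3-\ell}(x)$, and let it be $0$ off the range of $Uf_\ell$. This is a label by \ref{d4}(b),(c). Both composites $(g_\ell,m_\ell)\circ(f_\ell,n_\ell)$ equal $(g_1\circ f_1,n_1+n_2)$.
\end{proof}

\begin{definition}\label{d6}
For a $\rho$-class $\bfK$ let $\bfK^\sharp=\bfK^\ga$, where in $\ga$ we take $\kappa=\kappa_\rho$, $U$ is the universe functor, and all elements of $M$ are $E_M$-equivalent. By \ref{c0} this is a frame.
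\end{definition}

\begin{conclusion}\label{c4}
Let $\bfK$ be a $\rho$-class. Then $\bfK^\sharp$ is a $\kappa_\rho$-accessible category with the same isomorphism classes as $\bfK$. For $\lambda\ge\kappa_\rho$, an object has size $\lambda$ in $\bfK^\sharp$ iff it has cardinality $\lambda$.
\end{conclusion}

\begin{proof}
By \ref{t0}(2) and \ref{c0}(2), for regular $\theta\ge\kappa_\rho$ the object $M$ is $\theta$-presentable in $\bfK^\sharp$ iff $\|M\|<\theta$. So $r(M)\le\kappa_\rho$ if $\|M\|<\kappa_\rho$, and $r(M)=\|M\|^+$ otherwise. The rest is \ref{t0}(1),(3).
\end{proof}

\section{Existence and categoricity}

We now answer the first two parts of Problem \ref{p1}. In \ref{t1} and \ref{t2} we work in Context \ref{x1}. Note that the cardinals with cofinality in $\Theta$ form a proper class, and so do the $\Theta$-good cardinals.

\begin{theorem}\label{t1}
The category $(\bfK_\Theta)^\sharp$ is large and $\kappa$-accessible, and it has amalgamation and joint embedding. For $\lambda\ge\kappa$:
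\begin{enumerate}
\item[(a)] if $\cf(\lambda)\in\Theta$, it has no object of size $\lambda$;
\item[(b)] if $\lambda$ is $\Theta$-good, it has an object of size $\lambda$;
\item[(c)] under SCH, it has an object of size $\lambda$ iff $\cf(\lambda)\notin\Theta$.
\end{enumerate}
In particular it is not LS-accessible.
\end{theorem}

\begin{proof}
The first sentence follows from \ref{c3} and \ref{t0}. By \ref{c4}, the objects of size $\lambda$ are the members of $\bfK_\Theta$ of cardinality $\lambda$. So (a) is \ref{c1}(2) and (b) is \ref{c2}(1). Clause (c) follows from these and \ref{c2}(2).
\end{proof}

\begin{theorem}\label{t2}
The category $(\bfK^+_\Theta)^\sharp$ is large and $\kappa$-accessible, and it has amalgamation and joint embedding. For $\lambda\ge\kappa$:
\begin{enumerate}
\item[(a)] it has an object of size $\lambda$;
\item[(b)] if $\cf(\lambda)\in\Theta$, it is categorical in $\lambda$;
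\item[(c)] if $\lambda$ is $\Theta$-good, it is not categorical in $\lambda$;
\item[(d)] under SCH, it is categorical in $\lambda$ iff $\cf(\lambda)\in\Theta$.
\end{enumerate}
In particular the eventual categoricity conjecture fails for it.
\end{theorem}

\begin{proof}
Again the first sentence follows from \ref{c3} and \ref{t0}. By \ref{c4} we have to count the members of $\bfK_\Theta^+$ of cardinality $\lambda$ up to isomorphism. Exactly one of them is trivial. If $\cf(\lambda)\in\Theta$ there is no other, by \ref{c1}(2). If $\lambda$ is $\Theta$-good there is another, by \ref{c2}(1). For (d) use \ref{c2}(2).
\end{proof}

The categoricity cardinals found in \ref{t2}(b) are singular. Many categoricity transfer theorems start from a successor cardinal, so one may hope to save the conjecture by considering only successors. This is not possible. The next example is a discrete version of the Hilbert space example of \cite{LRV1}, with cardinality turned into size.

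\begin{theorem}\label{t3}
There is a large accessible category with amalgamation and joint embedding such that, for $\nu>2^{\aleph_0}$:
\begin{enumerate}
\item[(a)] it is categorical in $(\nu^{\aleph_0})^+$;
\item[(b)] if $\cf(\nu)=\aleph_0$, it is not categorical in $\nu^+$, and it has two non-isomorphic objects of size $\nu^{\aleph_0}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\bfK$ be the $\aleph_0$-class of all sets, with the empty vocabulary, and let $\kappa=(2^{\aleph_0})^+$. Let $UX={}^\omega X$, with all its elements equivalent. By \ref{c0} this gives a frame $\ga$. By \ref{t0}, $\bfK^\ga$ is large and accessible, with amalgamation and joint embedding. For regular $\theta\ge\kappa$, a set $X$ is $\theta$-presentable in it iff $|X|^{\aleph_0}<\theta$. So for $\lambda\ge\kappa$, the isomorphism classes of size $\lambda$ correspond to the cardinals $\chi$ with $\chi^{\aleph_0}=\lambda$.

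(a) Let $\lambda=(\nu^{\aleph_0})^+$. By Hausdorff's formula $\lambda^{\aleph_0}=\lambda$. If $\chi<\lambda$, then $\chi^{\aleph_0}\le\nu^{\aleph_0}<\lambda$.

(b) By K\"onig's theorem $\nu<\nu^{\aleph_0}$. So $\chi=\nu$ and $\chi=\nu^{\aleph_0}$ give two objects of size $\nu^{\aleph_0}$. If $\nu^{\aleph_0}=\nu^+$ we are done. Otherwise $(\nu^+)^{\aleph_0}>\nu^+$, and there is no object of size $\nu^+$.
\end{proof}

Is the labelling essential for a counterexample to \ref{p1}(1)? It is not: in some familiar classes the required chains are already present. The counting argument at the end of the next proof is classical. The point to check is that size equals cardinality.

\begin{claim}\label{c8}
Let $\mathbf R$ be the class of $\aleph_1$-saturated random graphs. That is, $M\in\mathbf R$ iff for all disjoint countable $A,B\subseteq M$, some vertex outside $A\cup B$ is adjacent to every vertex of $A$ and to no vertex of $B$. With embeddings as morphisms, $\mathbf R$ is a large accessible category. It has no object of size $\mu$ when $\mu$ is an uncountable strong limit cardinal of cofinality $\aleph_0$.
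\end{claim}

\begin{proof}
Adding the required vertices in $\omega_1$ steps shows that every graph extends to a member of $\mathbf R$, and that \ref{d2}(c) holds for $\rho=\aleph_0$. Clauses \ref{d2}(a),(b) are clear. So $\mathbf R$ is large and, by \ref{c0}, accessible.

\begin{enumerate}
\item[$(*)_1$] If $M\in\mathbf R$ and $\|M\|>2^{\aleph_1}$, then $M$ has size $\|M\|$.
\end{enumerate}
[By \ref{c0}(2) it suffices to show that $M$ is not $\theta$-presentable when $\theta$ is regular and $2^{\aleph_1}<\theta\le\|M\|$. Fix distinct vertices $v_i$, $i<\omega_1$. There is a set $Y=\{y_\alpha:\alpha<\theta\}$ of $\theta$ other vertices, listed without repetition, which all have the same neighbours among the $v_i$.

Given disjoint countable $A,B\subseteq M$, choose $v_i\notin A\cup B$. Add it to $B$ if it is adjacent to the members of $Y$, and to $A$ otherwise. A vertex as required for the new pair lies outside $Y$. Hence each $M_\alpha=M\setminus\{y_\beta:\beta\ge\alpha\}$ belongs to $\mathbf R$. These graphs form a $\theta$-chain of proper subgraphs with union $M$.]

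\begin{enumerate}
\item[$(*)_2$] No $M\in\mathbf R$ has cardinality $\mu$.
\end{enumerate}
[Write $M$ as an increasing union of sets $X_n$, $n<\omega$, of cardinality $<\mu$. Since $2^{|X_n|}<\mu$, we can choose vertices $a_n,b_n\notin X_n$, all distinct, such that $a_n$ and $b_n$ have the same neighbours in $X_n$. A vertex adjacent to every $a_n$ and to no $b_n$ cannot lie in any $X_n$.]

Members of cardinality $\le2^{\aleph_1}$ have rank $\le(2^{\aleph_1})^+<\mu$. So the claim follows from $(*)_1$ and $(*)_2$.
\end{proof}

\begin{discussion}
1) By \cite{BGLRV}, every accessible category whose morphisms are monomorphisms is equivalent to a $\mu$-a.e.c.\ for some $\mu$. So \ref{t2} and \ref{t3} refute eventual categoricity in size for $\mu$-a.e.c.\ with amalgamation.

2) Our examples lack colimits of $\omega$-chains. For instance, if $n\ne0$, the $\omega$-chain all of whose steps are $(\id,n)$ has no cocone at all. So we say nothing about Shelah's original conjecture for a.e.c., or about categories with directed colimits.

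3) We also leave open the conjecture restricted to those $\lambda$ which, for a large enough fixed $\rho$, satisfy $\lambda^\rho=\lambda$ and $\nu^\rho<\lambda$ for all $\nu<\lambda$.
\end{discussion}

\section{Limit ranks}

A presentability rank is regular, so an uncountable rank which is not a successor is weakly inaccessible. To produce such a rank we need an object with decompositions of every regular length below it, and none of that length. The equivalence relations in \ref{d4} allow this.

The implication (B) $\Rightarrow$ (A) below is essentially known, see \cite{BR}, \cite{LRV2}. We include it for completeness.

\begin{theorem}\label{t4}
The following are equivalent:
\begin{enumerate}
\item[(A)] in every accessible category, all large enough presentability ranks are successor cardinals;
\item[(B)] for every infinite cardinal $\rho$, every large enough weakly inaccessible $\lambda$ satisfies $\nu^\rho<\lambda$ for all $\nu<\lambda$.
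\end{enumerate}
\end{theorem}

\begin{proof}
\underline{(B) $\Rightarrow$ (A)}: Let $\cA$ be $\kappa$-accessible. Let $\lambda>\kappa$ be weakly inaccessible with $\nu^\kappa<\lambda$ for all $\nu<\lambda$, and let $A$ be $\lambda$-presentable. We show that $r(A)<\lambda$.

Write $A$ as the colimit of a $\kappa$-directed diagram $\langle A_i:i\in I\rangle$ of $\kappa$-presentable objects. Any subset of $I$ of cardinality $\nu<\lambda$ can be closed under a choice of upper bounds, in $\kappa$ steps. This gives a $\kappa$-directed subset of cardinality $\le(\nu+\kappa)^\kappa<\lambda$. So the $\kappa$-directed sets $J\subseteq I$ with $|J|<\lambda$ form a $\lambda$-directed family covering $I$. Hence $A$ is the $\lambda$-directed colimit of the objects $A_J=\operatorname{colim}_{i\in J}A_i$, and so it is a retract of some $A_J$.

Let $\theta=(|J|+\kappa)^+<\lambda$. A colimit of a diagram of cardinality $<\theta$ consisting of $\theta$-presentable objects is $\theta$-presentable, \cite[1.16]{AR}, and so is any retract of it. Hence $r(A)\le\theta$.

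\smallskip
\underline{(A) $\Rightarrow$ (B)}: Suppose (B) fails for $\rho$, and let $\kappa=\kappa_\rho$. Let $\bfK$ be the class of structures $M$ consisting of a set with an equivalence relation $E_M$ on ${}^\rho M$. We view $E_M$ as a relation with $\rho+\rho$ places, so $\bfK$ is a $\rho$-class. Let $UM={}^\rho M$. By \ref{c0}, $\ga=(\bfK,\kappa,U,E)$ is a frame, and by \ref{t0}(3), $\bfK^\ga$ is accessible.

Let $\lambda>\kappa$ be weakly inaccessible with $\nu<\lambda\le\nu^\rho$ for some $\nu$. There are arbitrarily large such $\lambda$. Let $M$ have universe $\nu$. As $|{}^\rho M|\ge\lambda$, we can choose $E_M$ with one class of cardinality $\theta$ for each infinite regular $\theta<\lambda$, all other classes being singletons. By \ref{t0}(2) and \ref{c0}(2), $M$ is $\lambda$-presentable in $\bfK^\ga$, and it is not $\theta$-presentable for any regular $\theta\in[\kappa,\lambda)$. So $r(M)=\lambda$, and (A) fails.
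\end{proof}

\begin{conclusion}\label{c9}
Statement \ref{t4}(A) follows from SCH. Its negation is consistent with ZFC, if it is consistent that there is a supercompact cardinal with an inaccessible cardinal above it.
\end{conclusion}

\begin{proof}
Under SCH we have $\nu^\rho\le\max(2^\rho,\nu^+)$ for infinite $\nu$, so \ref{t4}(B) holds. For the second statement we use two known facts.

\begin{enumerate}
\item[$(*)_1$] (Laver \cite{La}.) If $\delta$ is supercompact, then after a forcing of cardinality $\delta$ it is supercompact and remains so under every $({<}\delta)$-directed closed forcing.
\item[$(*)_2$] (Magidor \cite{Ma}; see also \cite[\S6]{Gi}.) If $\delta$ is strongly compact, there is an iteration $\langle\mathbb P_\alpha:\alpha\le\delta\rangle$ of Prikry forcings at the measurable cardinals below $\delta$ after which $\delta$ is still strongly compact. For each measurable $\mu<\delta$, the forcing $\mathbb P_{\mu+1}$ satisfies the $\mu^+$-c.c.\ and makes $\mu$ a strong limit of cofinality $\aleph_0$. The rest of the iteration adds no bounded subsets to the least measurable cardinal above $\mu$.
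\end{enumerate}

Let $\delta$ be supercompact and $\chi>\delta$ inaccessible. Apply $(*)_1$ and then add $\chi$ Cohen subsets to $\delta$. In the resulting model $V$, the cardinal $\delta$ is supercompact and $2^\delta=\chi$ is weakly inaccessible. Take an elementary embedding with critical point $\delta$ into a model closed under sequences of length $2^\chi$. That model agrees that $\delta$ is measurable and $2^\delta$ is weakly inaccessible. So for unboundedly many $\mu<\delta$, in $V$ the cardinal $\mu$ is measurable and $\lambda_\mu=2^\mu$ is weakly inaccessible.

Now force over $V$ with $\mathbb P_\delta$ from $(*)_2$, and fix such a $\mu$. After $\mathbb P_{\mu+1}$, the cardinal $\lambda_\mu$ is still weakly inaccessible, by the chain condition. Also $\mu^{\aleph_0}=2^\mu\ge\lambda_\mu$, since $\mu$ is now a strong limit of cofinality $\aleph_0$. The rest of the iteration preserves both facts, because $\lambda_\mu$ is below the next measurable cardinal. Finally $\delta$ is inaccessible in the extension. So the sets of rank $<\delta$ there form a model of ZFC in which \ref{t4}(B) fails for $\rho=\aleph_0$. By Theorem \ref{t4}, statement (A) fails in that model.
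\end{proof}

\end{document}
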